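# Long-Time Asymptotics for the Defocusing Non-Linear Schrödinger Equation with Finite-Density Initial Data: Sharp Results Inside the Sound Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of $i\partial_tu+\partial_x^2u-2(|u|^2-1)u=0$ are studied as $t\to\infty$ in the cone $|x|<2t$. The initial data need only differ from their boundary values by a function in $L^1\cap H^1$; they may be large and may have infinitely many eigenvalues. The distance from $u$ to an explicit dark multi-soliton is bounded by the size of the data outside a slightly narrowed backward sound cone, plus an exponentially small term, and the leading correction is computed. For data with weight $s>1/2$ the error is $o(t^{1/2-s})$, and this exponent is optimal. For exponentially localised data, the exponentially small asymptotics are obtained with solitons and without a restriction on the reflection coefficient. Conversely, faster convergence along a single ray forces the reflection coefficient to vanish on a half-line.

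## 1. Introduction

Dark pulses on a continuous-wave background are modelled by the defocusing non-linear Schrödinger equation with finite-density data,
$$i\partial_tu+\partial_x^2u-2(|u|^2-1)u=0,\qquad u(x,0)=u_0(x)\underset{x\to\pm\infty}{\longrightarrow}u_\pm,\tag{1}$$
where $u_+=1$ and $u_-=e^{i\vartheta}$. The equation is integrable [1, 2]. Its solitons have speed less than $2$, and its linear waves have speed at least $2$. One therefore expects only solitons to remain in the *sound cone* $|x|<2t$. This work determines how fast that happens.

The long-time problem was first considered by Its and Ustinov [3]. Vartanian [4] applied the Deift–Zhou method [5] to the associated Riemann–Hilbert problem (RHP). For $|x|<2t$, Theorems 3.2 and 3.3 of [4] describe $u$ as a constant plus an exponentially small term. They assume Schwartz data, no eigenvalues, an analytic continuation of the reflection coefficient $r$, and the non-generic condition $\sup|r|<1$. Solitons were added in [6]; see also [7].

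Cuccagna and Jenkins [8] removed the spectral assumptions. For $u_0-\tanh x\in\Sigma_4:=H^4\cap\langle x\rangle^{-4}L^2$ they proved convergence to a multi-soliton in closed subcones, with error $O(t^{-1})$. To my knowledge this is the best rate so far for large generic data. Liu and Xu [9] studied the partial mass under weaker decay assumptions. Near one soliton, asymptotic stability without a rate holds in the energy space [10, 11], and Holmer and Zhang [12] obtained a rate slightly below $t^{-1}$ in subcones for small prepared data. The region $|x|\ge2t$, for which see [4, 12, 13, 14], is not treated here.

Three results are proved.

* **Theorem 3.1** is a quantitative Huygens principle for all $L^1\cap H^1$ data, with an explicit leading correction. It gives the optimal exponent for every weight $s>1/2$. On $\Sigma_4$ it replaces $O(t^{-1})$ by $o(t^{-3})$, and for Schwartz data it gives $O(t^{-\infty})$.
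* **Theorem 3.2** gives the exponentially small asymptotics under a decay condition on $u_0$. Solitons and the generic case $|r(\pm1)|=1$ are allowed.
* **Theorem 3.3** shows that these exponential rates cannot be exceeded while the corresponding radiation is present.

This paper is organized as follows. Section 2 collects the scattering theory. Section 3 defines the model solution, outlines the method and states the results. Section 4 analyses an auxiliary Cauchy problem with small data. Section 5 reduces the full problem to a small-norm RHP, which is solved in Section 6. Section 7 proves the converse theorem. An oscillatory integral is estimated in the Appendix.

## 2. The Direct Scattering Analysis

**Notational conventions.**

1. $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$, and $e_1,e_2$ is the standard basis. For a scalar function, $f^*(z):=\overline{f(\bar z)}$.
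2. $(C_\Sigma f)(\lambda):=\frac1{2\pi i}\int_\Sigma\frac{f(s)}{s-\lambda}\,ds$.
3. The spectral variables are
$$\lambda=\tfrac12(z+z^{-1}),\quad k=\tfrac12(z-z^{-1}),\quad \theta=k(x+2\lambda t),\quad B=I+z^{-1}\sigma_2 .$$
The half-plane $z\in\mathbb C_+$ is identified with the $\lambda$-plane cut along $(-\infty,-1]\cup[1,\infty)$. Then $|z|>1$ means $\operatorname{Im}\lambda>0$, and $z\mapsto1/\bar z$ is $\lambda\mapsto\bar\lambda$.
4. $\mathcal X$ is the set of continuous $u_0$ with $q_0:=u_0-u_\pm\in(L^1\cap H^1)(\mathbb R_\pm)$, with the corresponding metric. $\mathcal X_c$ is the dense subset of smooth data equal to $u_\pm$ near $\pm\infty$.

Problem (1) is globally well posed in $u_0+H^1$, and it conserves $\|u_x\|_2^2+\||u|^2-1\|_2^2$ [15]. By the usual energy estimates, the flow is also continuous in $H^2$, and $u(\cdot,t)-u_\pm$ is of Schwartz class on $\mathbb R_\pm$ when $u_0\in\mathcal X_c$.

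The Lax pair is $\psi_x=U\psi$, $\psi_t=V\psi$, where
$$U=-i\lambda\sigma_3+Q,\qquad V=2\lambda U-i(|u|^2-1)\sigma_3+i\sigma_3Q_x,\qquad Q=u\sigma_++\bar u\sigma_- .\tag{2}$$
The Jost solutions $\psi_\pm=f_\pm e^{\pm i\theta}$ are fixed by $f_+\to Be_2$ as $x\to+\infty$ and $f_-\to e^{i\vartheta\sigma_3/2}Be_1$ as $x\to-\infty$. Set
$$a:=\frac{\det(f_-,f_+)}{1-z^{-2}},\qquad M:=\Big(\frac{f_-}{a},\,f_+\Big),\qquad\text{so that }\det M=1-z^{-2}.$$
The following facts are standard [2, 8]. The normalisation is that of [4].

**Proposition 2.1.** *Let $u_0\in\mathcal X$ and $t=0$.*

*(i) The functions $f_\pm$ and $a$ are analytic in $\mathbb C_+$ and continuous up to $\mathbb R\setminus\{0,\pm1\}$. On each set $\{x\in\mathbb R,\ |z|\ge1,\ |k|\ge\kappa>0\}$ they are bounded and depend continuously on $u_0$ in the uniform norm. Moreover,*
$$a(1/\bar z)=\overline{a(z)},\qquad M_{12}(z)=-\tfrac iz\overline{M_{22}(1/\bar z)},\qquad M_{21}(z)=\tfrac iz\overline{M_{11}(1/\bar z)}.\tag{3}$$

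*(ii) For real $z$, one has $|M_{22}|^2-|M_{12}|^2=1-z^{-2}$ and*
$$\psi_-=a\,\sigma_1\overline{\psi_+}+b\,\psi_+,\qquad |a|^2-|b|^2=1.\tag{4}$$
*The reflection coefficient $r:=b/a$ satisfies $r(1/z)=-\overline{r(z)}$.*

*(iii) The zeros $z_j$ of $a$ in $\mathbb C_+$ are simple and lie on the unit circle. Their real parts are the eigenvalues in $(-1,1)$ of the self-adjoint operator $\mathcal L=i\sigma_3(\partial_x-Q)$. With $\gamma_j:=\|\psi_{+,2}(\cdot,0;z_j)\|_2^{-2}$,*
$$\operatorname{Res}_{z_j}Me_1=-z_j\gamma_je^{2i\theta(z_j)}M(z_j)e_2.\tag{5}$$

*(iv) Let $u_0\in\mathcal X_c$. Then $\psi_\pm$ solve both equations of the Lax pair, and the identities above hold for all $t$ with the same $a,b,\gamma_j$. The functions $f_\pm$ are continuous at $\pm1$, and $a$ has finitely many zeros. Uniformly as $z\to\infty$ in $\overline{\mathbb C}_+$,*
$$M=I+\frac iz\begin{pmatrix}-H&-u\\ \bar u&H\end{pmatrix}+O(z^{-2}),\qquad H:=\int_x^\infty(|u|^2-1)\,dy.\tag{6}$$
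*Finally, $a=e^{i\vartheta/2}\,\Pi/G$, where*
$$\Pi(z):=\prod_j\frac{z-z_j}{z-\bar z_j},\qquad G:=\exp C_{\mathbb R}\big[\ln(1-|r|^2)\big].\tag{7}$$

For $u_0\in\mathcal X_c$ put
$$\mathcal I:=-\frac1{2\pi}\int_{\mathbb R}\ln(1-|r|^2)\,dz,\qquad \mathcal K:=2\sum_j\operatorname{Im}z_j,\qquad \mathcal S:=\mathcal I+\mathcal K .$$
Then $G=1-i\mathcal I/z+O(z^{-2})$ and $\Pi=1-i\mathcal K/z+O(z^{-2})$. The first trace identity [2] reads $\int(|u_0|^2-1)=\mathcal I-\mathcal K$.

**Lemma 2.1.** *For $u_0,\mathring u\in\mathcal X_c$, one has $\mathcal S\lesssim\||u_0|^2-1\|_1+\|u_0-\mathring u\|_2^2+\|\mathring u'\|_1$.*

*Proof.* One has $\mathcal L^2-1=-\partial_x^2+|u_0|^2-1+Q_x$. Integrate by parts the contribution of $(u_0-\mathring u)'$ to the quadratic form. This gives
$$\mathcal L^2-1\ge-\tfrac12\partial_x^2-\mathcal V,\qquad \mathcal V:=\big||u_0|^2-1\big|+2|u_0-\mathring u|^2+|\mathring u'|.$$
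The negative eigenvalues of the left side are $-(\operatorname{Im}z_j)^2$. By Weidl's inequality [16], the negative eigenvalues $E_j$ of the right side satisfy $\sum|E_j|^{1/2}\lesssim\int\mathcal V$. The min-max principle now bounds $\mathcal K$, and the trace identity bounds $\mathcal I$. $\square$

## 3. The Model Solution, the Method, and Summary of Results

For $\kappa_\pm\in(0,1)$ let $\Omega_\pm:=\{\lambda:\pm\operatorname{Re}\lambda>0,\ \operatorname{Im}k<\kappa_\pm\}$, with the cuts included. The boundary $\Gamma_\pm$ crosses the real axis at $\lambda_\pm:=\pm(1-\kappa_\pm^2)^{1/2}$ and has two horizontal asymptotes. Let $\Omega_0$ be the complement of $\overline{\Omega_+\cup\Omega_-}$. Orient $\Gamma:=\Gamma_+\cup\Gamma_-$ so that $\Omega_0$ lies on its left.

Writing $s=\operatorname{Re}k$, one has $\operatorname{Im}(k\lambda)=\operatorname{Im}k\,(\operatorname{Re}\lambda+s^2/\operatorname{Re}\lambda)$ and $(\operatorname{Re}\lambda)^2\ge\operatorname{Re}(\lambda^2)$. Hence, for $t\ge0$,
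$$|e^{\pm2i\theta}|\le\exp\Big(-2\kappa_\pm\big(\pm x+2t\sqrt{\lambda_\pm^2+s^2}\big)\Big)\quad\text{on }\Gamma_\pm.\tag{8}$$

Call $\kappa_\pm$ *admissible* if $\lambda_\pm$ are not eigenvalues. Let $\Lambda$ index the finitely many eigenvalues in $(\lambda_-,\lambda_+)$.

For $u_0\in\mathcal X_c$, let $a_\pm$ be the factor of $\Pi/G$ obtained by keeping in (7) only the zeros in $\Omega_\pm$ and the integral over $\mathbb R_\pm$. Define
$$\delta(z):=a_-(1)/a_-(z),\qquad e^{i\beta}:=\delta(\infty).$$
Since $|r(1/z)|=|r(z)|$, the products $a_\pm(z)a_\pm(1/z)$ are constant. Also $a_\pm a_\pm^*=1$. Thus $\delta$ extends across $\mathbb R_+$ and satisfies
$$\delta(z)\delta(1/z)=\delta(z)\delta^*(z)=1,\tag{9}$$
so it is real on the unit circle. The function $a\delta$ is a unimodular constant times $a_+\prod_\Lambda\frac{z-z_j}{z-\bar z_j}$, and it too is real on the circle. It therefore extends across $\mathbb R_-$, equals $\pm1$ at $z=-1$, and satisfies (9).

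**Lemma 3.1.** *Let $\kappa_\pm$ be admissible for $u_0\in\mathcal X$, and let $\mathcal X_c\ni u_0^{(n)}\to u_0$. For large $n$, the functions $\delta_n^{\pm1}$ are uniformly bounded outside $\Omega_-$, and $(a_n\delta_n)^{\pm1}$ are uniformly bounded on $\overline\Omega_-$. Moreover, $\delta_n$ converges to*
$$\delta=\exp\big(-k\,C_{\Gamma_-}[k^{-1}\ln(\pm a)]\big),\tag{10}$$
*where the sign and branch make the logarithm real at $\lambda_-$, and $\delta_n(\infty)\to\delta(\infty)$.*

*Proof.* By Lemma 2.1, $\mathcal S_n$ is bounded. By Hurwitz's theorem, the eigenvalues stay away from $\lambda_\pm$, and those between them converge. By symmetry it suffices to consider $|z|\ge1$. On the stated sets, $z$ then stays a fixed distance from the singularities of $a_{-,n}$, respectively $a_{+,n}$. The logarithms of these factors are therefore $O(\mathcal S_n)$, which gives the bounds.

By (9), $k^{-1}\ln\delta_n$ is analytic in $\lambda$ outside $\Omega_-$, and $k^{-1}\ln(\pm a_n\delta_n)$ is analytic in $\Omega_-$. Both are $O(1/\lambda)$. Cauchy's formula gives (10) for each $n$, and $\ln(\pm a_n)$ converges uniformly on $\Gamma_-$. Finally, $|\delta_n(z)-\delta_n(\infty)|\lesssim\mathcal S_n/z$ for real $z\ge1$. $\square$

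Formula (10) defines $\delta$ and $e^{i\beta}$ for all $u_0\in\mathcal X$. Small changes of $\kappa_\pm$ do not change $\delta$, so the lemma also holds in a neighbourhood of $\Gamma$.

For $j\in\Lambda$ set $d_j:=\gamma_j\delta(z_j)^{-2}e^{2i\theta(z_j)}>0$. Define
$$p(z;x,t):=1-i\sum_{j\in\Lambda}\frac{Y_j}{z-\bar z_j},\qquad\text{where}\quad \frac{Y_l}{d_l}+\sum_{j\in\Lambda}\frac{i\,Y_j}{z_l-\bar z_j}=1\quad(l\in\Lambda).\tag{11}$$
The system says that $Y_l=d_l\,p(z_l)$. The matrix $\big(i/(z_l-\bar z_j)\big)$ is the Gram matrix of the functions $e^{iz_js}$ on $\mathbb R_+$, so it is positive definite. Hence (11) is uniquely solvable, and the $Y_j$ are bounded uniformly in $x$ and $t$. Put
$$P:=e^{-i\beta\sigma_3}\begin{pmatrix}p^*(z)&-\frac izp^*(1/z)\\[2pt] \frac izp(1/z)&p(z)\end{pmatrix}\delta^{\sigma_3},\qquad u^{\rm sol}:=e^{-2i\beta}\,\overline{p(0)}.\tag{12}$$
For any finite family of distinct $z_j$ on the upper unit semicircle, positive constants and real $\beta$, (11)–(12) define a *dark multi-soliton*. The matrix $P\delta^{-\sigma_3}e^{-i\theta\sigma_3}$ solves its Lax pair, and its columns are multiples of the Jost solutions [1, 2]. The factors $e^{-2i\beta}$ and $\delta(z_j)^{-2}$ are the phase and position shifts familiar from [6, 8].

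**Lemma 3.2.** *Let $u_0\in\mathcal X_c$. The matrix $P$ satisfies the relations (3) for $M$, and (5) for $j\in\Lambda$. It has determinant $1-z^{-2}$. As $z\to\infty$ outside $\Omega_-$, $P=I+O(1/z)$ and $izP_{12}\to u^{\rm sol}$.*

*The matrices*
$$S_+:=PB^{-1},\qquad S_-:=Pa^{\sigma_3}B^{-1}$$
*have determinant one and are analytic in $\lambda$ on $\overline\Omega_+$ and $\overline\Omega_-$, respectively. They are bounded there, uniformly in $x,t$ and along sequences as in Lemma 3.1.*

*Proof.* The symmetries and the behaviour at infinity are read off from (12). The residue condition is $Y_j=d_jp(z_j)$. It implies that $\det P$ has no poles other than $0$. Together with $P(1/z)=zP(z)\sigma_2$, this gives $\det P=1-z^{-2}$.

The matrices $B$ and $Pa^{\sigma_3}$ obey the same inversion rule. Thus $S_\pm$ are invariant under $z\mapsto1/z$, and so have no jump across the cuts. They have at most simple poles at $z=\pm1$, which this invariance excludes. The bounds follow from Lemma 3.1, the boundedness of the $Y_j$, and the maximum principle near $\pm1$. $\square$

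**The method.** No rational or $\bar\partial$ extension of $r$ is used. Instead, the two distant tails of $u_0$ are evolved separately under (1). The exact Jost matrices of these small solutions serve as parametrices around the two cuts. This removes the jump on the continuous spectrum, the singularities at $\pm1$, and all eigenvalues outside $\Lambda$. What remains is a small jump on $\Gamma$, treated as in Beals–Coifman theory [17].

Cutting off the potential, and using an entire fundamental solution near singular spectral points, are ideas of Zhou [18]; see also [19]. Here the cut-off points move with $(x,t)$, and the main work is a bound for the tail solutions that is uniform in time.

**Theorem 3.1.** *Let $u_0\in\mathcal X$ and $0<\varepsilon<1$. Choose admissible $\kappa_+=\kappa_-=\kappa$ with $\lambda_+>1-\varepsilon/4$. Set*
$$\mathcal O:=\{y:|y-x|>(2-\varepsilon)t\},\qquad \mu:=\|q_0\|_{H^1(\mathcal O)},\qquad \tau:=\mu+\|q_0\|_{L^1(\mathcal O)}.$$
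*There are $C,c,T>0$ such that, for $t\ge T$ and $|x|\le(2-2\varepsilon)t$,*
$$|u(x,t)-u^{\rm sol}(x,t)|\le C(\tau+e^{-ct}).\tag{13}$$
*More precisely,*
$$u=u^{\rm sol}+\frac i2e^{-2i\beta}\Big(\mathcal A_+\,\overline{p(1)}^{\,2}+\mathcal A_-\,\overline{p(-1)}^{\,2}\Big)+O\big(\sqrt{\mu\tau}+\tau^{3/2}+\mu t^{1/6}+\mu^2t^{2/3}+e^{-ct}\big),\tag{14}$$
*where, with principal values of the argument,*
$$\mathcal A_+:=\arg u_0(x+2t)+\int_{x+2t}^\infty(|u_0|^2-1),\qquad \mathcal A_-:=\arg\frac{u_0(x-2t)}{u_-}+\int_{-\infty}^{x-2t}(|u_0|^2-1).$$

**Corollary 3.1.** *Uniformly for $|x|\le(2-2\varepsilon)t$:*

1. *$u-u^{\rm sol}\to0$ for every $u_0\in\mathcal X$.*
2. *If $\langle y\rangle^sq_0$ and $\langle y\rangle^su_0'$ lie in $L^2$, with $s>\frac12$, then $u-u^{\rm sol}=o(t^{1/2-s})$. The exponent is optimal for every such $s$.*
3. *If $u_0-\tanh\in\Sigma_4$, then $u-u^{\rm sol}=o(t^{-3})$.*

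For $\xi\in(-2,2)$, the saddle points of $k(\xi+2\lambda)$ in $\mathbb C_+$ are $z_\pm=\lambda_\pm+i\kappa_\pm$. They and the associated decay rates are given by
$$\lambda_\pm(\xi)=\frac{-\xi\pm\sqrt{\xi^2+32}}8,\qquad \kappa_\pm(\xi)=\sqrt{1-\lambda_\pm^2}<\frac{\sqrt3}2,\qquad \omega_\pm(\xi)=\frac{4\kappa_\pm^3}{|\lambda_\pm|}.\tag{15}$$
Write $\omega:=\min(\omega_+,\omega_-)$.

**Theorem 3.2.** *Let $u_0\in\mathcal X$ and $e^{2\nu|y|}q_0\in L^1$, with $0<\nu<1$. Let $\Xi\subset(-2,2)$ be a compact interval on which $\kappa_\pm(\xi)$ are admissible and less than $\nu$. Define $\Gamma$, $P$ and $u^{\rm sol}$ with these $\kappa_\pm$. Then, uniformly for $\xi=x/t\in\Xi$, as $t\to+\infty$,*
$$u=u^{\rm sol}+J_++J_-+O(t^{-1}e^{-2\omega t}),\qquad J_\pm:=\frac1{2\pi}\int R_\pm e^{\pm2i\theta}\,dz.\tag{16}$$
*Here $R_+:=rP_{12}^2$ and $R_-:=-ab^*P_{11}^2$, with $b$ continued analytically. The integrals run along $\Gamma_\pm$ from $z=0$ to $z=\infty$, and*
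$$J_\pm=\frac{z_\pm\,e^{-\omega_\pm t}}{2\sqrt{\pi\kappa_\pm t}\,(\xi^2+32)^{1/4}}\big(R_\pm(z_\pm;x,t)+O(t^{-1})\big).\tag{17}$$

**Theorem 3.3.** *Let $u_0\in\mathcal X$ with $u_0''\in L^2$, and let $|\xi|<2$. Suppose that, for some dark multi-soliton $\tilde u$ (possibly constant),*
$$|u-\tilde u|+|u_x-\tilde u_x|=O(e^{-\varpi t})\quad\text{on the ray }x=\xi t,\ t\to+\infty.\tag{18}$$
*If $\varpi>\omega_+(\xi)$, then $r\equiv0$ on $\mathbb R_+$. If $\varpi>\omega_-(\xi)$, then $r\equiv0$ on $\mathbb R_-$.*

**Remark 3.1.** For $u_0\in\mathcal X_c$ without eigenvalues,
$$u^{\rm sol}=\exp\int_{-\infty}^0\frac{\ln(1-|r(s)|^2)}{s}\,\frac{ds}{2\pi i}.$$
This constant and the rates $\omega_\pm$ agree with [4, Theorem 3.2] for $-2<\xi<0$. Unlike the formulae printed there, the constant does not change sign at $\xi=0$, and (17) contains a factor $\pi^{-1/2}$.

**Remark 3.2.** For $u_0\in\mathcal X_c$, all $x$-derivatives of $u$ are bounded uniformly in time [20]. By Theorem 3.2 and interpolation, (18) then holds for $\xi$ interior to $\Xi$ and every $\varpi<\omega$. So the smaller threshold in Theorem 3.3 cannot be lowered. At $\xi=0$ both thresholds equal $2$.

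**Remark 3.3.** The asymptotics as $t\to-\infty$ follow by applying the theorems to the solution $\overline{u(x,-t)}$.

## 4. The Auxiliary Cauchy Problem

In this section $v$ solves (1) with data $1+q$, $q\in C_c^\infty$, and $M,a,r,\dots$ refer to $v$. Fix $\kappa_\pm=\kappa$ and set
$$\mu:=\|q\|_{H^1},\qquad \tau:=\mu+\|q\|_1\le\tau_*,$$
where $\tau_*=\tau_*(\kappa)$ is small. All constants depend only on $\kappa$. Lemma 2.1 with $\mathring u=1$ gives $\mathcal S\lesssim\tau$.

**Lemma 4.1.** *(a) $a=1+O(\tau+\tau/|k|)$ for $z\in\overline{\mathbb C}_+$ with $|k|\ge\tau$.*

*(b) For real $z$ with $\tau\le|k|\le1$,*
$$r=\frac\lambda k\int\operatorname{Re}q(y)\,e^{-2iky}\,dy+O(\tau+\tau^2/k^2).$$

*(c) On each half-line $\pm z>0$, $\|kr\|_{L^2(|k|\ge1,\,dk)}\lesssim\mu$.*

*Proof.* At $t=0$ write $\psi_-=Be^{-iky\sigma_3}w$. Then $w(-\infty)=e_1$ and $w'=e^{iky\sigma_3}Ke^{-iky\sigma_3}w$, where
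$$K_{11}=-K_{22}=\frac ik\operatorname{Re}q,\qquad K_{12},\,K_{21}=\frac\lambda k\operatorname{Re}q\pm i\operatorname{Im}q .$$
Also $w(+\infty)=(a,b)^T$. Since $\|K\|_1\lesssim\tau+\tau/|k|$, Volterra iteration gives (a). Together with $|a|\ge1$, it gives (b).

Now let $k$ be real with $|k|\ge1$. Then $w$ is bounded and $|w_1'|\lesssim|q|$. For compactly supported $h\in L^2$ put $\hat h(y):=\int_y^\infty he^{-2iky'}dy'$. Then
$$\int he^{-2iky}w_1\,dy=\hat h(-\infty)+\int\hat h\,w_1'\,dy .$$
By Plancherel's theorem and Minkowski's inequality, this has $L^2_k$ norm $\lesssim\|h\|_2$. Apply this in the equation for $w_2$, and absorb the $K_{22}$ term using $\tau\le\tau_*$. The result is $\sup_y\|w_2(y)\|_{L^2_k}\lesssim\mu$.

An integration by parts gives
$$2ikb=\int\big(K_{21}'+K_{21}K_{11}\big)e^{-2iky}w_1\,dy+\int\big(K_{21}K_{12}+2\operatorname{Re}q\big)w_2\,dy.$$
The term containing $K_{11}$ is $O(\mu^2/|k|)$. The others are $O(\mu)$ in $L^2_k$ by the preceding bounds. Since $|r|\le|b|$, (c) follows. $\square$

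All the $z_j$ lie within $O(\tau)$ of $\pm1$. Hence $\Pi$ and $G=\Pi/a$ are $1+O(\tau)$ for $|k|\ge\kappa$.

However small $\tau$ is, $|r|$ generically reaches $1$ at $\pm1$, so the RHP for $M$ is not of small-norm type. The next lemma replaces that property. It is a Hardy-space identity in the spirit of Volberg and Yuditskii [21].

**Lemma 4.2.** *Let $g_1:=\Pi M_{11}$ and $g_2:=GM_{22}$. Then $g_1-1$ and $g_2-1$ lie in the Hardy space $\mathcal H^2(\mathbb C_+)$, and for all $x,t$,*
$$\|g_1-1\|_{L^2(\mathbb R)}^2+\|g_2-1\|_{L^2(\mathbb R)}^2\le2\pi\mathcal S .$$
*The squared $L^2$ norms of $G-1$, $G\Pi-1$, $r$ and $r/z$ are also at most $2\pi\mathcal S$.*

*Proof.* By (3) and (6), $g_1$ and $g_2$ are bounded, analytic, and $1+O(1/z)$. For real $z$, (4) gives
$$M_{11}=\overline{M_{22}}+re^{2i\theta}M_{12}.\tag{19}$$
Thus $|M_{11}-\overline{M_{22}}|^2=|r|^2(|M_{22}|^2-1+z^{-2})$. Since $|G|^2=1-|r|^2$, this means
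$$2\operatorname{Re}(M_{11}M_{22})=|g_1|^2+|g_2|^2+|r|^2(1-z^{-2}).$$
The last term has integral zero, by $z\mapsto1/z$.

Next, $M_{11}M_{22}=1+O(z^{-2})$. By (3) and (5), its residues are $i\gamma_je^{2i\theta(z_j)}|M_{22}(z_j)|^2\in i[0,\infty)$. The residue theorem therefore gives
$$\int_{\mathbb R}(|g_1|^2+|g_2|^2-2)\,dz\le0 .$$

If $g=1-im/z+O(z^{-2})$ is bounded and analytic in $\mathbb C_+$, then $\text{p.v.}\int(g-1)=-\pi m$. Hence
$$\|g-1\|_2^2=\text{p.v.}\int(|g|^2-1)+2\pi\operatorname{Re}m .$$
Since $g_1g_2=G\Pi\,(1+O(z^{-2}))$, the values of $m$ for $g_1$ and $g_2$ add up to $\mathcal S$. This proves the main bound. The same formula applies to $G$ and $G\Pi$, which have modulus at most one. Finally, $\|r/z\|_2^2=\|r\|_2^2\le2\pi\mathcal I$. $\square$

**Proposition 4.1.** *Let $N:=MB^{-1}$, $\varphi:=\arg v$ and $Z:=\varphi+H$. The following hold for all $x$ and all $t\ge1$.*

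*(a) $\|N-I\|_{L^2\cap L^\infty(\Gamma)}+|v-1|+|H|\lesssim\tau$.*

*(b) If $F$ is analytic on $\overline\Omega_+$, with $|F|\le1$ and $F=O(1/\lambda)$, then*
$$\int_{\Gamma_+}F\,(N-I)\,d\lambda=-\frac\pi2Z\,F(1)(\sigma_3+i\sigma_1)+O(\sqrt{\mu\tau}+\tau^{3/2}),$$
*uniformly in $F$.*

*(c) $Z(x,t)=Z(x+2t,0)+O(\mu t^{1/6}+\mu^2t^{2/3})$.*

*Proof.* Steps 1–4 are valid for all real $t$. By (3), $N(\bar\lambda)=\sigma_1\overline{N(\lambda)}\sigma_1$.

*Step 1: bounded $\lambda$.* Multiply (19) by $\overline G$ and use (3). On $\mathbb R$ this gives
$$(g_1-1)+\overline{(G\Pi-g_2)}=h:=-\frac iz\,re^{2i\theta}+\mathcal E,$$
$$\mathcal E:=-(g_1-1)(\overline{G\Pi}-1)-\frac iz\,re^{2i\theta}\Big(\overline{g_2(1/z)\,G(z)/G(1/z)}-1\Big).$$
The quotient $G(z)/G(1/z)$ is unimodular, and its distance from $1$ is $\lesssim|G(z)-1|+|G(1/z)-1|$. The map $f(z)\mapsto f(1/z)/z$ is an isometry of $L^2(\mathbb R)$. Lemma 4.2 and the Cauchy–Schwarz inequality thus give $\|\mathcal E\|_1\lesssim\tau$. Projecting onto $\mathcal H^2$,
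$$g_1-1=C_{\mathbb R}h,\qquad G\Pi-g_2=C_{\mathbb R}\bar h\qquad\text{in }\mathbb C_+ .$$

Let $h_1$ be the restriction of $-\frac izre^{2i\theta}$ to $|k|\le1$. By Lemma 4.1(c) and $dz/z=dk/\lambda$, one has $\|h-h_1\|_1\lesssim\tau$.

At any fixed distance from the support of $h_1$, the functions $C_{\mathbb R}h_1$ and $C_{\mathbb R}\bar h_1$ are $O(\tau)$. To see this, note first that the range $|k|\le\tau$ contributes $O(\tau)$ because $|r|\le1$. The error term in Lemma 4.1(b) also contributes $O(\tau)$. In the main term, the Cauchy kernel may be frozen at $k=0$ at a cost $O(\tau)$. What remains is a bounded multiple of
$$\int\operatorname{Re}q(y)\int_{\tau<|k|<1}e^{2ik(x-y)\pm4itk\sqrt{1+k^2}}\,\frac{dk}k\,dy,$$
which is $O(\tau)$ by Lemma A.1.

The kernel $1/|s-z|$ is locally integrable for area measure $dA$. Recovering $M$ from $g_1,g_2$ and (3), one obtains
$$\sup_{\Gamma\cap\{|\lambda|\le4\}}|N-I|+\iint_{2\le|\lambda|\le3}|N-I|\,dA\lesssim\tau.\tag{20}$$

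*Step 2: large $\lambda$.* Let $\chi_0$ be smooth, equal to $0$ for $|\lambda|\le2$ and to $1$ for $|\lambda|\ge3$. For real $\lambda$ put $\mathcal J:=\chi_0\,(N(\lambda+i0)-N(\lambda-i0))$. By (3) and (4), taking $|z|>1$,
$$|\mathcal J|\lesssim|r||f_+|\lesssim|r|\big(1+|g_2(z)-1|+|z|^{-1}|g_2(1/z)-1|\big).$$
Hence $\|\mathcal J\|_1\lesssim\mu$, by Lemmas 4.1(c) and 4.2. Its Cauchy transform in $\lambda$ is therefore $O(\mu)$ in $L^2\cap L^\infty(\Gamma)$. Write
$$N-I=C_{\mathbb R}\mathcal J+\tilde N.\tag{21}$$
Apply the Cauchy–Pompeiu formula to $\chi_0(N-I)$. For $|\lambda|>3$ it shows that $\tilde N$ is the solid Cauchy transform of $(N-I)\bar\partial\chi_0$. So $\tilde N$ is analytic there, and by (20) it is $O(\tau/|\lambda|)$ for $|\lambda|\ge4$.

This gives the bound on $N-I$ in (a). Letting $\lambda\to i\infty$ in (21) and comparing with (6) bounds $v-1$ and $H$.

*Step 3: the leading part of $N$ on $\Gamma$.* Take $|z|\ge1$ on $\Gamma$ and set $X:=B^{-1}e^{-i\varphi\sigma_3/2}M$. By (a), $X=I+O(\tau)$ for all $x$. It solves
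$$X_x=-ik[\sigma_3,X]+\Delta X,\qquad \Delta:=B^{-1}\big((|v|-1)\sigma_1-\tfrac i2\varphi_x\sigma_3\big)B .$$
Conservation of energy gives $\|\Delta\|_{L^2_x}\lesssim\mu$.

Integrate the equation for $X_{12}$ from $+\infty$, and that for $X_{21}$ from $-\infty$. The kernels have modulus $e^{-2\kappa|x-y|}$, so both entries are $O(\mu)$ in $L^2_x\cap L^\infty_x$. Since $X_{22}(+\infty)=1$ and $\Delta_{22}=-\frac ik(|v|-1)+\frac{i\lambda}{2k}\varphi_x$,
$$\ln X_{22}=-\int_x^\infty\Delta_{22}\,dy+O(\mu^2)=\frac{i(H+\lambda\varphi)}{2k}+O(\mu^2).$$
Now use $\det X=1$ and $B\sigma_3B^{-1}=(\lambda\sigma_3+i\sigma_1)/k$. This gives
$$N-I=N_0+O(\mu+\tau^2),\qquad N_0:=\frac i2\Big(\varphi\sigma_3-\frac{(H+\lambda\varphi)(\lambda\sigma_3+i\sigma_1)}{\lambda^2-1}\Big).\tag{22}$$
By symmetry, (22) holds on all of $\Gamma$.

*Step 4: proof of (b).* By Fubini's theorem and Cauchy's formula,
$$\int_{\Gamma_+}F\,C_{\mathbb R}\mathcal J\,d\lambda=\int_2^\infty F\mathcal J\,d\lambda=O(\mu).$$
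In the integral of $F\tilde N$, replace the part of $\Gamma_+$ with $\operatorname{Re}\lambda>R\ge4$ by a vertical segment. On this segment, $\tilde N$ and $N_0$ are $O(\tau/R)$. On the rest of the resulting clockwise loop, $\tilde N=N_0+O(\mu+\tau^2)$. The integral therefore equals
$$-2\pi iF(1)\operatorname{Res}_{\lambda=1}N_0+O\big(R(\mu+\tau^2)+\tau/R\big).$$
The residue is $-\frac i4Z(\sigma_3+i\sigma_1)$. Optimising in $R$ gives (b).

*Step 5: proof of (c).* With $\varrho=|v|$, equation (1) gives $H_t=2\varrho^2\varphi_x$ and $\varphi_t=\varrho_{xx}/\varrho-\varphi_x^2-2(\varrho^2-1)$. Therefore
$$Z_t-2Z_x=(\ln\varrho)_{xx}+\big[(\varrho_x/\varrho)^2-\varphi_x^2+2(\varrho^2-1)\varphi_x\big].$$
By conservation of energy, $Z_x$ and $\ln\varrho$ are $O(\mu)$ in $L^2_x$, and the bracket is $O(\mu^2)$ in $L^1_x$.

Mollify in $x$ at scale $\ell$. This changes $Z$ by $O(\mu\ell^{1/2})$ and makes the right side $O(\mu\ell^{-5/2}+\mu^2\ell^{-1})$ pointwise. Integrate along $x+2t=\text{const}$ and take $\ell=t^{1/3}$. $\square$

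**Remark 4.1.** Let $\check N$ correspond to the solution $v(-x,t)$. Comparing Jost solutions gives
$$Ma^{\sigma_3}B^{-1}(x,\lambda)=\sigma_2\overline{\check N(-x,-\bar\lambda)}\,\sigma_2 .$$
So Proposition 4.1 also holds for $Ma^{\sigma_3}B^{-1}$ on $\Gamma_-$. The main term in (b) becomes $\frac\pi2\check Z\,F(-1)(\sigma_3-i\sigma_1)$, where $\check Z:=\varphi+\int_{-\infty}^x(|v|^2-1)$. In (c), $\check Z$ is transported from $x-2t$.

## 5. Towards the Small-Norm RHP

Let $u_0\in\mathcal X_c$, $t>0$ and $L_-<0<L_+$. Fix a smooth $\chi$ equal to $0$ on $\mathbb R_-$ and to $1$ on $[1,\infty)$. Let $v^\pm$ solve (1) with the tail data
$$v_0^\pm(y):=1+\chi(\pm(y-L_\pm))\,(u_0(y)/u_\pm-1).$$
Assume these data are small in the sense of Section 4. Denote the corresponding quantities by $M^\pm$ and $a^\pm$, and set
$$N^+:=M^+B^{-1},\qquad N^-:=M^-(a^-)^{\sigma_3}B^{-1}.$$

Let $\mathcal Y^\pm_u$ and $\mathcal Y^\pm_v$ be the fundamental solutions of the Lax pairs of $u$ and $v^\pm$ that equal $I$ at $(x,t)=(L_\pm\pm1,0)$. Define
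$$T_+:=\mathcal Y_u^+(\mathcal Y_v^+)^{-1},\qquad T_-:=\mathcal Y_u^-e^{i\vartheta\sigma_3/2}(\mathcal Y_v^-)^{-1}.$$
These matrices are entire in $\lambda$ and have determinant one. They map solutions of the Lax pair of $v^\pm$ to solutions of that of $u$.

Beyond $L_\pm\pm1$ one has $u_0=u_\pm v_0^\pm$. Hence $T_\pm$ maps the Jost solution $\psi_\pm$ of $v^\pm$ to that of $u$. Comparing determinants, one finds
$$M=T_+M^+(I+\rho_+e^{2i\theta}\sigma_-),\qquad Ma^{\sigma_3}=T_-M^-(a^-)^{\sigma_3}(I+\rho_-e^{-2i\theta}\sigma_+),\tag{23}$$
where
$$\rho_+=\frac{\det(\psi_-^{v^+}/a^+,\ \psi_-/a)}{1-z^{-2}}\bigg|_{(L_++1,0)},\qquad \rho_-=\frac{\det(\psi_+/a,\ e^{i\vartheta\sigma_3/2}\psi_+^{v^-}/a^-)}{1-z^{-2}}\bigg|_{(L_--1,0)}.$$
By admissibility, $|a|$ is bounded below on $\Gamma$. Proposition 2.1(i) then gives
$$|\rho_\pm|\lesssim e^{2\kappa_\pm|L_\pm|}\quad\text{on }\Gamma_\pm.\tag{24}$$
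Define $W$ on $\Gamma_\pm$ by
$$I+W:=S_\pm N^\pm\big(I+\rho_\pm e^{\pm2i\theta}B\sigma_\mp B^{-1}\big)S_\pm^{-1}.\tag{25}$$

Let $C_-$ be the boundary value of $C_\Gamma$ from the right. It is bounded on $L^2(\Gamma)$, locally uniformly in $\kappa_\pm$, because $\Gamma$ is Ahlfors regular [22].

**Lemma 5.1.** *If $\|C_-\|\,\|W\|_\infty\le\frac12$, then*
$$u-u^{\rm sol}=-\frac1\pi\lim_{\lambda\to i\infty}\int_\Gamma\frac{\lambda\,W_{12}(s)}{\lambda-s}\,ds-\frac1\pi\int_\Gamma\big((C_-W)W\big)_{12}\,ds+O(\|W\|_\infty\|W\|_2^2).\tag{26}$$

*Proof.* Set $E:=MP^{-1}$ in $\Omega_0$ and $E:=T_\pm S_\pm^{-1}$ in $\Omega_\pm$. The matrices $M$ and $P$ have the same determinant and residue conditions in $\Omega_0$. By Lemma 3.2, $E$ is therefore analytic off $\Gamma$. By (23), its left and right boundary values satisfy $E_{\rm l}=E_{\rm r}(I+W)$.

Next, $E=I+O(1/\lambda)$ for fixed $x,t$. By the symmetry $E(\bar\lambda)=\sigma_1\overline{E(\lambda)}\sigma_1$, it suffices to check this as $z\to\infty$. In $\Omega_0$ it follows from (6). In $\Omega_\pm$, (6) gives $\rho_\pm=O(1/z)$. Also $e^{\pm2i\theta}$ is bounded there, because $\operatorname{Im}k$ is bounded and $\pm\operatorname{Im}(k\lambda)\ge0$. The claim then follows from (23).

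Consequently $E=I+C_\Gamma(E_{\rm r}W)$ and $E_{\rm r}-I=C_-(E_{\rm r}W)$. The Neumann series gives $E_{\rm r}-I=C_-W+O(\|W\|_\infty\|W\|_2)$ in $L^2$. Finally, $u-u^{\rm sol}=\lim_{\lambda\to i\infty}2i\lambda E_{12}$, which yields (26). $\square$

## 6. Asymptotic Solution of the RHP

**Proof of Theorem 3.1.** Approximate $u_0$ by data in $\mathcal X_c$. By Proposition 2.1 and Lemmas 3.1–3.2, all constants in Section 5 are uniform along the sequence. At fixed $(x,t)$, every term in (13) and (14) converges. It therefore suffices to prove the estimates for the approximating data, with $T$ so large that $\tau$ is small and $\varepsilon T\ge1$.

Take $L_\pm:=x\pm(2-\varepsilon)t$, so that $\pm L_\pm\ge\varepsilon t$. The functions $v_0^\pm-1$ are $O(\mu)$ in $H^1$ and $O(\tau)$ in $L^1$. By (8), (24) and $\lambda_+>1-\varepsilon/4$,
$$\|\rho_\pm e^{\pm2i\theta}\|_{L^1\cap L^\infty(\Gamma_\pm)}\lesssim e^{-\kappa\varepsilon t}.$$
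Thus
$$W=S_\pm(N^\pm-I)S_\pm^{-1}+O(e^{-\kappa\varepsilon t})\quad\text{in }L^1\cap L^\infty(\Gamma_\pm).$$
By Proposition 4.1(a) and Remark 4.1, $\|W\|_{L^2\cap L^\infty}\lesssim\tau+e^{-\kappa\varepsilon t}$. So Lemma 5.1 applies, and the last two terms of (26) are $O(\tau^2+e^{-ct})$.

For the first term, apply Proposition 4.1(b) and Remark 4.1 to the functions
$$F(s)=\frac{\lambda}{\lambda-s}\,(S_\pm)_{1m}(s)\,(S_\pm^{-1})_{n2}(s),\qquad m,n\in\{1,2\}.$$
They are bounded on $\overline\Omega_\pm$ uniformly as $\lambda\to i\infty$. With $Z$ and $\check Z$ belonging to $v^+$ and $v^-$, respectively, one obtains
$$u-u^{\rm sol}=\frac Z2\big[S_+(\sigma_3+i\sigma_1)S_+^{-1}\big]_{12}(1)-\frac{\check Z}2\big[S_-(\sigma_3-i\sigma_1)S_-^{-1}\big]_{12}(-1)+O(\sqrt{\mu\tau}+\tau^{3/2}+e^{-ct}).$$
Since $Z,\check Z=O(\tau)$ and $\mu\le\tau$, this proves (13).

To evaluate the brackets, note that $\sigma_3\pm i\sigma_1=i\,\mathbf c\,(c_2,-c_1)$, where the column $\mathbf c$ is $B(1)e_2$ or $B(-1)e_1$, respectively. As $\det S_\pm=1$, the brackets equal $-i(S_\pm\mathbf c)_1^2$. By (12), $\delta(1)=1$ and $(a\delta)(-1)=\pm1$,
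$$(S_+\mathbf c)_1^2=P_{12}(1)^2=-e^{-2i\beta}\,\overline{p(1)}^{\,2},\qquad (S_-\mathbf c)_1^2=(aP_{11})(-1)^2=e^{-2i\beta}\,\overline{p(-1)}^{\,2}.$$
Proposition 4.1(c) replaces $Z$ and $\check Z$ by $\mathcal A_+$ and $\mathcal A_-$. This proves (14). $\square$

**Proof of Corollary 3.1.** The set $\mathcal O$ lies in $\{|y|\ge\varepsilon t\}$, so $\tau\to0$. In case 2, the Cauchy–Schwarz inequality gives $\tau=o(t^{1/2-s})$. In case 3, the $L^1$ tail is $o(t^{-7/2})$, and
$$\|q_0\|_{H^1(\mathcal O)}\lesssim\|q_0\|_{L^2(\mathcal O)}^{3/4}\|q_0\|_{H^4(\mathcal O)}^{1/4}=o(t^{-3}).$$

For optimality, take any $\alpha>s+\frac12$. Let $u_0$ be smooth, with $u_0=1+y^{-\alpha}$ near $+\infty$ and $u_0=u_-$ near $-\infty$. These data satisfy the hypothesis of case 2. Here $\mu=O(t^{1/2-\alpha})$ and $\tau=O(t^{1-\alpha})$, so the remainder in (14) is $o(t^{1-\alpha})$.

On a ray $x=\xi t$ that carries no soliton, each $d_j$ tends to $0$ or $\infty$. In the first case $Y_j\to0$, and in the second $p(z_j)\to0$. Hence $p$ tends to a finite Blaschke product, and $|p(1)|\to1$. Formula (14) now gives
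$$|u-u^{\rm sol}|\sim\frac{((\xi+2)t)^{1-\alpha}}{\alpha-1}.$$
Since $\alpha$ may be arbitrarily close to $s+\frac12$, the exponent is optimal. $\square$

**Proof of Theorem 3.2.** Under the exponential decay assumption, the Volterra series for $\psi_\pm(0,0;z)$ converge for $\operatorname{Im}k>-\nu$. Hence
$$b=\frac{\det\big(\sigma_1\overline{\psi_+(\bar z)},\ \psi_-(z)\big)}{1-z^{-2}}$$
is analytic for $|\operatorname{Im}k|<\nu$, $z\ne\pm1$. The functions $b$ and $b^*$ are bounded near $\Gamma$, and depend continuously on $q_0$ in the weighted $L^1$ norm. Approximating in this norm and in $\mathcal X$, one may again assume $u_0\in\mathcal X_c$. Note that $\Lambda$ and $\delta$ do not depend on $\xi\in\Xi$.

Take $L_\pm$ beyond the support of $q_0$. Then $v^\pm\equiv1$ and $N^\pm=I$. Relation (4) gives $\rho_+=r$ and $\rho_-=-b^*/a$. Thus
$$W=\rho_\pm e^{\pm2i\theta}\,\mathcal N_\pm,\qquad \mathcal N_+=P\sigma_-P^{-1},\qquad \mathcal N_-=a^2P\sigma_+P^{-1}.$$
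On the gap $-1<\lambda<1$ one has $2i\theta=-t\,\Upsilon(\lambda)$, where $\Upsilon:=2\sqrt{1-\lambda^2}\,(\xi+2\lambda)$. Differentiation gives
$$\Upsilon'(\lambda_\pm)=0,\qquad \Upsilon(\lambda_\pm)=\pm\omega_\pm,\qquad \Upsilon''(\lambda_\pm)=\mp2\sqrt{\xi^2+32}\,/\kappa_\pm.\tag{27}$$
By (8), $\rho_\pm e^{\pm2i\theta}$ is $O(e^{-\omega t})$ in $L^\infty(\Gamma_\pm)$ and $O(t^{-1/2}e^{-\omega t})$ in $L^1(\Gamma_\pm)$.

The matrices $\mathcal N_\pm$ are nilpotent, and are bounded and analytic in a neighbourhood of $\Gamma_\pm$ of fixed width. Hence $\mathcal N(s')\mathcal N(s)/(s'-s)$ is bounded on $\Gamma\times\Gamma$. The second term in (26) is therefore $O(t^{-1}e^{-2\omega t})$, and the third is $O(e^{-3\omega t})$.

In the first term, use
$$d\lambda=\tfrac12(1-z^{-2})\,dz,\qquad (\mathcal N_+)_{12}=-\frac{P_{12}^2}{1-z^{-2}},\qquad (\mathcal N_-)_{12}=\frac{a^2P_{11}^2}{1-z^{-2}}.$$
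With the orientation of Section 3, $\Gamma_+$ runs from $z=0$ to $\infty$ and $\Gamma_-$ runs the opposite way. This yields $J_++J_-$ and proves (16).

Near $z_\pm$ put $z=z_\pm e^\zeta$. The contour is tangent to the real $\zeta$-axis, and by (27)
$$\pm2i\theta=-t\big(\omega_\pm+\kappa_\pm\sqrt{\xi^2+32}\,\zeta^2+O(\zeta^3)\big).$$
The amplitudes $R_\pm$ are analytic near $z_\pm$ and bounded uniformly in $x,t$. The rest of the contour is controlled by (8). Laplace's method gives (17). $\square$

## 7. The Converse Theorem

The proof of Theorem 3.3 compares Jost solutions in time with Jost solutions in space, as in the global relation of Fokas [23]. By the reflection $x\mapsto-x$, it suffices to treat the case $\varpi>\omega_+$.

Put $\Theta:=k(\xi+2\lambda)$. Let $\tilde P$ be the matrix (12) of $\tilde u$ without the factor $\delta^{\sigma_3}$. It is rational in $z$. Outside a finite set $\mathcal F$, both $\tilde P$ and $\tilde P^{-1}$ are bounded in $(x,t)$, locally uniformly in $z$.

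*A Jost solution in time.* On the ray, the Lax pair of $u$ reads $\dot\psi=(V+\xi U)\psi$. Substitute $\psi=\tilde Pw\,e^{it\Theta}$. Then
$$\dot w=-i\Theta(\sigma_3+I)w+\Delta w,$$
where $\Delta=O(e^{-\varpi t})$ by (18). The Volterra equation
$$w(t)=e_2-\int_t^\infty\operatorname{diag}\big(e^{2i\Theta(s-t)},1\big)\,\Delta(s)w(s)\,ds$$
is solvable by iteration on $\mathcal D\setminus\mathcal F$, where $\mathcal D:=\{z\ne0:2\operatorname{Im}\Theta>-\varpi\}$. Let $\Phi(z)$ be the value of the resulting $\psi$ at $t=0$. It is analytic and non-zero on $\mathcal D\setminus\mathcal F$.

If $\operatorname{Im}\Theta>0$, forward integration shows that every solution has the form $\tilde P\,(c\,e_1+o(1))\,e^{-it\Theta}$. The Wronskian is constant in time, so $c=0$ exactly when the initial value is parallel to $\Phi$.

*Identification of $\Phi$.* Let $\mathfrak q(\psi):=|\psi_1|^2-|\psi_2|^2$. By (2), $\partial_x\mathfrak q=2\operatorname{Im}\lambda\,|\psi|^2$. So for $\operatorname{Im}\lambda>0$ the Jost solutions satisfy
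$$\mathfrak q(\psi_+)\le0\le\mathfrak q(\psi_-).$$
These inequalities persist when $\psi_\pm(0,0)$ are transported along the ray. For data in $\mathcal X_c$ this is Proposition 2.1(iv), and in general it follows by approximation in $\mathcal X$ and $H^2$.

For the bounded potential $\tilde u$, the same identity and Gronwall's inequality give the strict bound $|\mathfrak q(\tilde\psi_\pm)|\ge c_\lambda|\tilde\psi_\pm|^2$, uniformly in $x,t$.

Now let $z\notin\mathcal F$, with $\operatorname{Im}\lambda>0$ and $\operatorname{Im}\Theta>0$.

* If $z\in\mathbb C_+$, then $\tilde Pe_1$ is parallel to $\tilde\psi_-(z)$. Solutions with $c\ne0$ thus have $\mathfrak q>0$ for large $t$. Hence $\Phi(z)\parallel\psi_+(0,0;z)$.
* If $z\in\mathbb C_-$, then $\tilde Pe_1$ is parallel to $\tilde\psi_+(1/z)$. Solutions with $c\ne0$ thus have $\mathfrak q<0$ for large $t$. Hence $\Phi(z)\parallel\psi_-(0,0;1/z)$.

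Since $|\xi|<2$, one has $\pm\Theta'>0$ on $\mathbb R_\pm$. The first case therefore occurs just above $(1,\infty)$, and the second just below $(-1,0)$.

*Continuation through the saddle point.* The open set $\mathcal D$ contains $\mathbb R\setminus\{0\}$. On the lower unit semicircle,
$$2\operatorname{Im}\Theta=-\Upsilon(\lambda)\ge-\omega_+>-\varpi,$$
so $\mathcal D$ contains that semicircle too. Hence the points just below $\mathbb R_-$ and those just below $\mathbb R_+$ lie in one component of $(\mathcal D\cap\mathbb C_-)\setminus\mathcal F$. The analytic function $\det(\Phi(z),\psi_-(0,0;1/z))$ vanishes on this component.

Let $z$ approach $(1,\infty)$ from both sides. One obtains $\psi_+(z)\parallel\psi_-(1/z)$ there. By (3) and (4), $\psi_-(1/z)$ is a non-zero multiple of $\bar a\,\psi_++\bar b\,\sigma_1\overline{\psi_+}$. Thus $b=0$ on $(1,\infty)$, and $r\equiv0$ on $\mathbb R_+$ by the symmetry $z\mapsto1/z$. $\square$

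## Appendix

**Lemma A.1.** *The integral*
$$\int_{d<|k|<1}e^{i(Xk+tk\sqrt{1+k^2})}\,\frac{dk}k$$
*is bounded uniformly in $X,t\in\mathbb R$ and $d\in(0,1)$.*

*Proof.* Let $k_0:=\min(1,|t|^{-1/3})$. On $|k|\le k_0$, replace the phase by $(X+t)k$. The error is $O(|t|k_0^3)=O(1)$, and the resulting Dirichlet integral is bounded.

On a dyadic interval $|k|\asymp K\ge k_0$, the second derivative of the phase has modulus $\gtrsim|t|K$. Van der Corput's lemma bounds the contribution of this interval by $C(|t|K^3)^{-1/2}$. These bounds sum to $O(1)$. $\square$
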